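# The complex sinh-Gordon model: form factors of current–current operators at finite deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the complex sinh-Gordon model deformed by antisymmetric products of its conserved currents, with the couplings kept finite. One bordered determinant gives the form factors of all the currents and of all their antisymmetric products, for any number of particles. These functions obey the usual form factor axioms with the deformed $S$ matrix, are entire in the couplings, and have only kinematic poles in the physical strip. We prove the conservation laws, compute all diagonal matrix elements and show that they factorize. It follows that the CDD-deformed $S$ matrix solves the current–current flow equation at every value of the couplings. At zero coupling we also prove the conjecture of Lashkevich and Pugai that their free field expression describes $T_kT_{-l}$ modulo total derivatives.

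## 1. Introduction and results

The complex sinh-Gordon model is a massive integrable theory of one complex boson. It scatters diagonally and has a local integral of motion of every integer spin. Lashkevich and Pugai [1] used it to test, at first order, the Smirnov–Zamolodchikov description [2] of current–current perturbations. Here we solve the corresponding form factor problem at finite coupling.

### 1.1. $S$ matrix description

The spectrum consists of a particle ($\alpha=+$) and an antiparticle ($\alpha=-$) of mass $M$. For the coupling $0<g<1/2$ we put $q=e^{-\mathrm i\pi g}$ and $\omega=q^2$. To a particle of type $\alpha$ and rapidity $\theta$ we attach the variable $z=\alpha e^\theta$. The integrals of motion $I_k$, $k\in\mathbb Z$, have the one-particle eigenvalues $h_k=\alpha z^k$. The operator $I_0$ is the $U(1)$ charge, and $\frac M2(I_1\pm I_{-1})$ are the energy and the momentum.

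We study the scattering matrices

$$
S^\lambda_{\alpha\alpha'}(\theta,\theta')=\left(\frac{\omega z-z'}{z-\omega z'}\,e^{\mathrm i\Phi(z,z')}\right)^{\alpha\alpha'},\qquad
\Phi(z,z')=\sum_{k,l\in\mathbb Z}\lambda_{kl}z^kz'^l. \tag{1.1}
$$

Here $\lambda_{kl}=-\lambda_{lk}$, and finitely many couplings are nonzero. At $\lambda=0$ this is the $S$ matrix of the model [3]. The couplings $\lambda_{k,-k}$ preserve Lorentz invariance.

### 1.2. Current–current perturbations

Let $j^\mu_k$ be the current of $I_k$ with its vacuum value subtracted. The point-split product $j^0_kj^1_l-j^1_kj^0_l$ defines a local operator $\mathcal X_{kl}$ modulo total derivatives. The arguments of [2,4] give it two properties:

* **(P1)** its commutator with every $I_m$ is a total derivative;
* **(P2)** in stationary states on a circle, $\langle\mathcal X_{kl}\rangle=\langle j_k^0\rangle\langle j_l^1\rangle-\langle j_k^1\rangle\langle j_l^0\rangle$.

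The current–current flow is

$$
\frac{\partial H}{\partial\lambda_{kl}}=\int dx\,\mathcal X_{kl}\qquad(k<l), \tag{1.2}
$$

where the currents are those of the deformed theory. The operator $[T_{k+1}T_{-l-1}]$ of [1] is a multiple of $\mathcal X_{k,-l}$.

Form factors of such products have been studied in undeformed theories: for $T\bar T$ in [5], for the sine-Gordon model in [2], and for the present model in [1]. The expression in [1] is a conjecture for $k>0>l$. It was tested on cluster factorization and on matrix elements with at most four particles, which gave (1.1) to first order.

The exactness of the CDD factor is supported by flow equations for the finite-size spectrum and by the bilocal form of the deformation [6–9]. These arguments do not give the form factors of the operator that drives the flow. For deformed theories with one particle species, a general solution of the form factor equations was proposed in [10]. It is the undeformed solution times a square root, so it is not meromorphic. The difficulty was revisited in [11], where it was suggested that the kinematic residue equation has to be changed.

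### 1.3. The determinant formula

A neutral operator has form factors with $n$ particles and $n$ antiparticles. Let $X=\{x_i\}$ and $Y=\{y_j\}$ be their $z$ variables. After a universal factor is removed (Sect. 2), the form factor becomes a function $J(X|Y)$. Define

$$
A(z)=\prod_i(z-x_i),\quad B(z)=\prod_j(z-y_j),\quad \rho=\frac AB,\quad
p_k=\sum_ix_i^k-\sum_jy_j^k,\quad \mu(z)=\sum_{k,l}\lambda_{kl}z^kp_l,
$$

$$
K(x,y)=\frac y{x-y}-\frac{\omega y}{x-\omega y},\qquad u_a(x)=x\frac d{dx}\big[x^a\rho(x)\big]_{\rm sing}.
$$

The bracket keeps the positive powers in the expansion at infinity and the negative powers in the expansion at zero. For example, $u_1=x$, $u_0=0$ and $u_{-1}=-\rho(0)/x$. With $\mu_j=\mu(y_j)$, introduce the $n\times n$ matrix

$$
\begin{aligned}
\mathsf M_{ij}={}&\mathrm i\,e^{\mathrm i\mu_j/2}\rho(\omega y_j)K(x_i,y_j)+\mathrm i\,e^{-\mathrm i\mu_j/2}\rho(y_j/\omega)K(x_i,y_j/\omega)\\
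&+\frac{2\sin(\mu_j/2)}{\mu_j}\sum_{k,l}\lambda_{kl}\,y_j^k\,u_l(x_i).
\end{aligned} \tag{1.3}
$$

For two lists of integers $\mathbf a=(a_1,\dots,a_r)$ and $\mathbf k=(k_1,\dots,k_r)$, border it by $r$ columns and $r$ rows:

$$
J_{\mathbf a|\mathbf k}(X|Y)=\mathcal N\det\begin{pmatrix}\mathsf M_{ij}&-u_{a_s}(x_i)\\ y_j^{k_t}&0\end{pmatrix},\qquad
\mathcal N=\prod_{i<j}\frac{(\omega y_i-y_j)(y_i/\omega-y_j)}{(x_i-x_j)(y_i-y_j)}. \tag{1.4}
$$

We denote the corresponding operator by $\mathcal O_{\mathbf a|\mathbf k}$ and set

$$
j^0_k=\frac M2(\mathcal O_{1|k}-\mathcal O_{-1|k}),\qquad
j^1_k=\frac M2(\mathcal O_{1|k}+\mathcal O_{-1|k}),\qquad
\mathcal X_{kl}=\frac{M^2}2\mathcal O_{1,-1|k,l}. \tag{1.5}
$$

At $\lambda=0$, (1.3) has the form of Slavnov's matrix for scalar products of Bethe states [12]. Bordered determinants are familiar from the fermionic description of sine-Gordon descendants [13]. The dependence of the twist $\mu$ on the charges $p_l$ mirrors the known interpretation of the deformation as a state-dependent change of coordinates [14]. The last term of (1.3) is what makes the conservation laws hold at finite coupling.

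### 1.4. Results

The following statements hold for all $\lambda$ and all $k,l\in\mathbb Z$. They include products of currents of equal chirality and products with the $U(1)$ current.

**A.** The functions (1.4) solve the form factor axioms with the $S$ matrix (1.1). They are entire in $\lambda$, and their only singularities for $x_i,y_j\ne0$ are simple poles at $x_i=y_j$.

**B.** The currents (1.5) are conserved, and $\mathcal X_{kl}$ has property (P1).

**C.** All connected diagonal form factors are given by the sum (4.4). In every Bethe–Yang state,

$$
\langle\mathcal O_{\mathbf a|\mathbf k}\rangle=\det\big(\langle\mathcal O_{a_s|k_t}\rangle\big)_{s,t=1}^r. \tag{1.6}
$$

In particular, $\mathcal X_{kl}$ has property (P2).

**D.** Every solution of the axioms with properties (P1) and (P2) equals $\mathcal X_{kl}$ modulo total derivatives. At $\lambda=0$ the expression conjectured in [1] also equals it, up to normalization and total derivatives.

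**E.** The family (1.1) solves the flow equation (1.2) at every real $\lambda$. The perturbation causes no mass shift, reflection or particle production. It reproduces $\partial_\lambda S^\lambda$ and the $\lambda$ derivative of every Bethe–Yang energy level.

These are statements within the form factor bootstrap. We make no claim about the convergence of spectral series or the ultraviolet completeness of the deformed theory.

### 1.5. Structure of the paper

Sect. 2 reduces the axioms to one recursion. Statements A and B are proved in Sect. 3, C in Sect. 4, D in Sect. 5 and E in Sect. 6.

## 2. Form factors in the deformed theory

### 2.1. Form factor axioms

We suppress the labels $\alpha_i$, which move with the rapidities. For a local operator the axioms [15] are

$$
\begin{aligned}
&F(\dots,\theta_i,\theta_{i+1},\dots)=S^\lambda(\theta_i,\theta_{i+1})\,F(\dots,\theta_{i+1},\theta_i,\dots),\\
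&F(\theta_1,\theta_2,\dots)=F(\theta_2,\dots,\theta_1-2\pi\mathrm i),\\
&\operatorname*{Res}_{\vartheta'=\vartheta+\mathrm i\pi}F(\vartheta',\vartheta,\theta_1,\dots)=\mathrm i\Big(1-\prod_jS^\lambda(\vartheta,\theta_j)\Big)F(\theta_1,\dots).
\end{aligned} \tag{2.1}
$$

In the last line the first two particles have types $-\alpha$ and $\alpha$. The opposite sign of the residue is used in [1], which multiplies the $2n$-particle form factor by $(-1)^n$.

We need the minimal form factors $R$ and $R^\dagger$ of the undeformed model, for equal and opposite types ([16]; [1], Sect. 2.1). They solve the first two equations for two particles and are holomorphic in $0\le\operatorname{Im}\theta\le2\pi$. Their only zeros there are the simple zeros of $R$ at $0$ and $2\pi\mathrm i$. They also satisfy

$$
R^\dagger(\mathrm i\pi)=1,\qquad R(\theta)R^\dagger(\theta+\mathrm i\pi)=\frac{\sinh(\theta/2)}{\sinh(\theta/2+\mathrm i\pi g)}.
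$$

Write $R_{\alpha\alpha}=R$, $R_{\alpha,-\alpha}=R^\dagger$ and $\sigma=\alpha\alpha'$. As in [10], define

$$
R^\lambda_{\alpha\alpha'}(\theta,\theta')=R_{\alpha\alpha'}(\theta-\theta')\exp\Big(\frac{\mathrm i\pi-\theta+\theta'}{2\pi}\,\sigma\,\Phi(z,z')\Big).
$$

By the antisymmetry of $\Phi$, this solves the first two equations (2.1) for two particles. The properties of $R,R^\dagger$ give

$$
R^\lambda_{-\alpha,\alpha'}(\theta+\mathrm i\pi,\theta')\,R^\lambda_{\alpha\alpha'}(\theta,\theta')=\frac{z-z'}{q^{-\sigma}z-q^{\sigma}z'}\,e^{\mathrm i\sigma\Phi(z,z')/2}. \tag{2.2}
$$

### 2.2. The reduced equation

Put

$$
F=J(X|Y)\prod_{i<j}R^\lambda_{\alpha_i\alpha_j}(\theta_i,\theta_j).
$$

The first two axioms say that $J$ is single-valued and symmetric in $X$ and in $Y$ separately. In the third axiom, divide by the product of the factors (2.2) over the spectators. For both signs of $\alpha$ the result is

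$$
\operatorname*{Res}_{x=z}J(X,x|Y,z)=\frac{\mathrm iz\,W(z)}{A(z)B(z)}\,J(X|Y), \tag{2.3}
$$

$$
W(z)=e^{\mathrm i\mu(z)/2}A(\omega z)B(z/\omega)-e^{-\mathrm i\mu(z)/2}A(z/\omega)B(\omega z).
$$

From now on an *operator* means a sequence $(J_n)_{n\ge0}$ of symmetric functions obeying (2.3), such that $Q_n=J_n\prod_{i,j}(x_i-y_j)$ is holomorphic on $(\mathbb C^*)^{2n}$.

The functions $\rho$, $p_k$, $\mu$ and $u_a$ do not change when a pair $x=y$ is added. In particular, multiplication by $p_m$ maps operators to operators. It represents the commutator with $I_m$, and *total derivatives* are the operators $p_1\mathcal U+p_{-1}\mathcal V$.

## 3. Conserved currents and their products

### 3.1. Poles and residues

The determinant in (1.4) is antisymmetric in $X$ and in $Y$, and so is $\mathcal N$. Hence $J_{\mathbf a|\mathbf k}$ is symmetric, and the Vandermonde denominators of $\mathcal N$ produce no poles. The borders and the last term of (1.3) are holomorphic on $(\mathbb C^*)^{2n}$ and entire in $\lambda$. Three kinds of possible poles remain.

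1. At $x_i=\omega^{\pm1}y_j$, the pole of $K$ is cancelled by the zero of $\rho(\omega^{\pm1}y_j)$.

2. At $y_j=\omega y_m$, the columns $m$ and $j$ have simple poles. Their residues are multiples of $(K(x_i,y_m))_i$ and $(K(x_i,y_j/\omega))_i$, with zeros in the border rows. These two vectors coincide on the divisor, so the determinant has at most a simple pole. Since $\omega\ne\pm1$, no other column is singular at a generic point of the divisor. The numerator of $\mathcal N$ cancels the pole.

3. At $x_i=y_j$, only the entry $\mathsf M_{ij}$ is singular.

For the third case, add a pair $x,z$ to the sets $X,Y$. The residue of the new diagonal entry at $x=z$ is

$$
\mathrm iz\big(e^{\mathrm i\mu(z)/2}\rho(\omega z)-e^{-\mathrm i\mu(z)/2}\rho(z/\omega)\big)=\frac{\mathrm iz\,W(z)}{B(\omega z)B(z/\omega)}.
$$

Its cofactor at $x=z$ is the bordered determinant for $X,Y$. The prefactor $\mathcal N$ gains the factor $B(\omega z)B(z/\omega)/(A(z)B(z))$. The product of these three expressions is the right-hand side of (2.3). This proves A.

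If only the couplings $\lambda_{k,-k}$ are present, $J_{\mathbf a|\mathbf k}$ is homogeneous, and the operator has spin $\sum a_s+\sum k_t$. Each Taylor coefficient of $Q_n$ in $\lambda$ is a Laurent polynomial.

### 3.2. The null vector and the conservation laws

For generic $X,Y$ let $w_i=\operatorname*{Res}_{z=x_i}1/(z\rho(z))$. We claim that

$$
\sum_iw_iu_a(x_i)=p_a,\qquad\sum_iw_i\mathsf M_{ij}=0. \tag{3.1}
$$

The first sum is minus the sum of the residues of $d[z^a\rho]_{\rm sing}/\rho$ at $0$ and $\infty$. At each of these points $1/\rho$ and $z^a\rho-[z^a\rho]_{\rm sing}$ are regular, so the bracket may be dropped. The resulting form $az^{a-1}dz+z^ad\log\rho$ has the residues $x_i^a$ and $-y_j^a$ at its other poles. This gives $p_a$.

For the second sum, note that $K(z,y)\,dz/(z\rho(z))$ is regular at $0$ and $\infty$. The residue theorem gives

$$
\sum_iw_iK(x_i,y)=\frac1{\rho(\omega y)}-\frac1{\rho(y)}.
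$$

Since $1/\rho(y_j)=0$, the first line of (1.3) contributes $\mathrm ie^{\mathrm i\mu_j/2}-\mathrm ie^{-\mathrm i\mu_j/2}=-2\sin(\mu_j/2)$. By the first identity in (3.1), the second line contributes $+2\sin(\mu_j/2)$. This proves the claim.

Now border $\mathsf M$ by $r$ rows and by $r+1$ columns with labels $a_0,\dots,a_r$. Append one more row, the sum of the first $n$ rows with weights $w_i$. The resulting square matrix is singular. By (3.1) the new row is $(0,\dots,0,-p_{a_0},\dots,-p_{a_r})$, and expansion along it yields

$$
\sum_{s=0}^r(-1)^s\,p_{a_s}\,\mathcal O_{a_0,\dots,\widehat{a_s},\dots,a_r|\mathbf k}=0. \tag{3.2}
$$

The cases $r=1$ and $r=2$ contain

$$
p_{-1}\mathcal O_{1|k}=p_1\mathcal O_{-1|k},\qquad
p_m\mathcal O_{1,-1|k,l}=p_1\mathcal O_{m,-1|k,l}+p_{-1}\mathcal O_{1,m|k,l}. \tag{3.3}
$$

The first is the continuity equation for $j_k^\mu$. The second is (P1), with the operators under the derivatives given explicitly. This proves B.

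## 4. Diagonal matrix elements

### 4.1. Connected form factors

Take $n$ particles of arbitrary types $\alpha_j$ and distinct rapidities, and consider

$$
F(\theta_n+\mathrm i\pi+\epsilon_n,\dots,\theta_1+\mathrm i\pi+\epsilon_1,\theta_1,\dots,\theta_n),
$$

where the shifted particles have the opposite types. The connected form factor $F^c$ is the $\epsilon$-independent term of the Laurent expansion of this function. In the reduced variables, $x_j,y_j\to z_j$ with $\eta_j\equiv\log(y_j/x_j)=\alpha_j\epsilon_j$.

Let

$$
\delta_{ij}=-\mathrm i\log S^\lambda_{\alpha_i\alpha_j}(\theta_i,\theta_j),\qquad
\varphi_{ij}=\frac{\partial\delta_{ij}}{\partial\theta_i}=\alpha_i\alpha_j\,\varphi(z_i,z_j).
$$

From (1.1),

$$
\varphi(z',z)=-\mathrm i\Big(\frac{z'}{\omega z-z'}-\frac{z'}{z/\omega-z'}\Big)-\sum_{k,l}l\,\lambda_{kl}\,z^kz'^l.
$$

At $\epsilon=0$, the four factors $R^\lambda$ belonging to a pair $i<j$ combine by (2.2) into $(z_i-z_j)^2/\big((\omega z_i-z_j)(z_i/\omega-z_j)\big)$. These factors cancel $\mathcal N$, so only the determinant matters.

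In the same limit $\rho\to1$, $\mu\to0$ and $u_a(x)\to ax^a$. To first order in $\eta$,

$$
e^{\mathrm i\mu_j/2}\rho(\omega y_j)-e^{-\mathrm i\mu_j/2}\rho(y_j/\omega)=\mathrm i\sum_m\eta_m\varphi(z_m,z_j).
$$

In $\mathsf M_{jj}$ this expression multiplies $\mathrm iy_j/(x_j-y_j)\simeq-\mathrm i/\eta_j$. The remaining part of $\mathsf M_{jj}$ tends to $-\varphi(z_j,z_j)$, and the off-diagonal entries tend to $-\varphi(z_i,z_j)$.

Multiply the $j$th row and the $j$th column by $\alpha_j$. Up to terms of positive total degree in $\epsilon$, we obtain

$$
F_{\mathbf a|\mathbf k}=\det\begin{pmatrix}\Lambda&-U\\V&0\end{pmatrix},\qquad
U_{is}=h'_{a_s}(\theta_i),\quad V_{tj}=h_{k_t}(\theta_j), \tag{4.1}
$$

$$
\Lambda_{ij}=-\varphi_{ij}\quad(i\ne j),\qquad\Lambda_{jj}=\sum_{m\ne j}\frac{\epsilon_m}{\epsilon_j}\varphi_{mj}. \tag{4.2}
$$

Here the prime denotes $\partial_\theta$.

Let $\mathsf K$ be any matrix with the same off-diagonal entries as $\Lambda$. Group the terms of the Leibniz expansion according to the set $\mathcal I$ of particles visited by the cycles that pass through the border. This gives

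$$
\det\begin{pmatrix}\mathsf K&-U\\V&0\end{pmatrix}=\sum_{\mathcal I}\Gamma(\mathcal I)\det\mathsf K_{\bar{\mathcal I}}, \tag{4.3}
$$

where $\mathsf K_{\bar{\mathcal I}}$ is the principal submatrix on the complement of $\mathcal I$, and

$$
\Gamma(\mathcal I)=\sum_{\pi\in S_r}\operatorname{sgn}\pi\sum\prod_{t=1}^r h_{k_t}(\theta_{j_1})\,\varphi_{j_1j_2}\cdots\varphi_{j_{m-1}j_m}\,h'_{a_{\pi(t)}}(\theta_{j_m}). \tag{4.4}
$$

The inner sum runs over all splittings of $\mathcal I$ into $r$ nonempty ordered sequences $(j_1,\dots,j_m)$, one for each $t$.

For $\mathsf K=\Lambda$ and nonempty $\bar{\mathcal I}$, the $\epsilon$-independent term of $\det\Lambda_{\bar{\mathcal I}}$ vanishes. Indeed, a product of diagonal terms $\epsilon_m\varphi_{mj}/\epsilon_j$ is independent of $\epsilon$ only if the arrows $j\mapsto m$ form cycles. Each oriented cycle can therefore arise in two ways. From diagonal entries it has the weight $+\prod\varphi$, and from off-diagonal entries it has the weight $-\prod\varphi$. The two cancel, and so

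$$
F^c_{\mathbf a|\mathbf k}(\theta_1,\dots,\theta_n)=\Gamma(\{1,\dots,n\}). \tag{4.5}
$$

For $r=1$ this is the known expression for currents [18].

### 4.2. Factorization

On a circle of length $L$ the Bethe–Yang equations read

$$
\mathcal Q_j\equiv LM\sinh\theta_j+\sum_{m\ne j}\delta_{jm}\in2\pi\mathbb Z.
$$

Let $G_{ij}=\partial\mathcal Q_j/\partial\theta_i$ be the Gaudin matrix, which we assume to be nondegenerate. Mean values at large volume are given by the Pozsgay–Takács formula [17],

$$
\langle\mathcal O\rangle=\frac1{\det G}\sum_{\mathcal I}F^c_{\mathcal O}(\mathcal I)\det G_{\bar{\mathcal I}}. \tag{4.6}
$$

It neglects corrections exponentially small in $L$. We take it as the definition of the mean value in a Bethe–Yang state.

The off-diagonal entries of $G$ are $-\varphi_{ij}$. Thus (4.3) with $\mathsf K=G$ sums (4.6) into one bordered determinant, and the Schur complement formula gives

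$$
\langle\mathcal O_{\mathbf a|\mathbf k}\rangle=\det\big(VG^{-1}U\big). \tag{4.7}
$$

The entries of $VG^{-1}U$ are the mean values $\langle\mathcal O_{a_s|k_t}\rangle$. This is (1.6), and with (1.5) it gives (P2). Statement C is proved.

The antisymmetry of the phases implies $\sum_jG_{ij}=LM\cosh\theta_i$. Therefore

$$
\langle j^0_k\rangle=\frac{I_k}L,\qquad
\langle j_k^1\rangle=\sum_{i,j}h_k(\theta_j)\,(G^{-1})_{ji}\,M\sinh\theta_i. \tag{4.8}
$$

So $j_k^\mu$ is the correctly normalized current of $I_k$, and its mean values are the standard ones [18].

## 5. Identification of the products $T_kT_{-l}$

Call the set $p_1=p_{-1}=0$ the *shell*. A point is *non-exceptional* if $x_i\ne y_j$ for all $i,j$. At such a point with $n\ge1$, some $p_m$ is nonzero. Hence an operator with property (P1) vanishes at all non-exceptional points of the shell.

We need a converse of the kind anticipated in [2], Sect. 7. Its proof uses the familiar filtration of solutions by their lowest particle number [19].

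### 5.1. Extension of a solution

We first show that every holomorphic symmetric function $C(X|Y)$ of $n+n$ variables is the component $J_n$ of an operator whose lower components vanish.

In terms of $Q$, equation (2.3) reads

$$
Q_{m+1}(X,z|Y,z)=(-1)^m\,\mathrm iz\,W(z)\,Q_m(X|Y). \tag{5.1}
$$

Suppose that the components up to $Q_m$ have been constructed. Then (5.1) prescribes $Q_{m+1}$ on every hyperplane $x_i=y_j$.

These prescriptions agree on pairwise intersections. If the two hyperplanes share a variable, this follows from symmetry. If they do not, apply (5.1) twice, with the points $z$ and $z'$. The result is symmetric in $z,z'$, because adding the pair $z'$ multiplies $W(z)$ by the symmetric expression $(\omega z-z')(z/\omega-z')$.

Enumerate the linear forms $x_i-y_j$ as $\ell_1,\ell_2,\dots$. Suppose that a function has the prescribed values on the first $s-1$ hyperplanes. On $\ell_s=0$ its discrepancy vanishes along $\ell_1=0,\dots,\ell_{s-1}=0$, which are distinct hyperplanes inside $\ell_s=0$. The discrepancy is therefore divisible by $\ell_1\cdots\ell_{s-1}$.

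Extend the quotient so that it does not depend on the variable $x_i$ that occurs in $\ell_s$. Adding $\ell_1\cdots\ell_{s-1}$ times this extension corrects the values on $\ell_s=0$ and preserves the earlier ones. After all the hyperplanes have been treated, symmetrization gives $Q_{m+1}$.

### 5.2. Uniqueness modulo total derivatives

We prove that an operator $\mathcal O$ is a total derivative if

* **(i)** it vanishes at the non-exceptional points of the shell for all $n\ge2$;
* **(ii)** its connected form factors vanish for $n=0,1,2$.

We remove the components $J_n$ one at a time. Once the lower components vanish, $J_n$ is holomorphic by (2.3). If $J_n=p_1C+p_{-1}C'$ with holomorphic symmetric $C,C'$, we extend $C$ and $C'$ by Sect. 5.1 and subtract the corresponding total derivative. This preserves (i) and does not affect the lower components, so the procedure defines $\mathcal U,\mathcal V$ with $\mathcal O=p_1\mathcal U+p_{-1}\mathcal V$. It remains to find $C,C'$ at each step.

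For $n=0$, $J_0=0$ by (ii).

For $n=1$, (ii) gives $J_1(z|z)=0$, so $J_1=p_1C$. We must check that subtracting $p_1\mathcal U$, where $\mathcal U$ extends $C$, preserves (ii) at $n=2$. The function $\epsilon_1\epsilon_2F_{\mathcal U}$ is holomorphic near $\epsilon=0$. By the residue axiom it is $O(\epsilon_2^2)$ at $\epsilon_1=0$, and likewise with the indices exchanged. It therefore vanishes to second order. Since $p_1=O(\epsilon)$, the connected form factor of $p_1\mathcal U$ is zero.

For $n\ge2$, use the elementary symmetric functions $e_a$ of $X$ and $\tilde e_a$ of $Y$ as coordinates. Then

$$
p_1=e_1-\tilde e_1,\qquad p_{-1}=\frac{e_{n-1}}{e_n}-\frac{\tilde e_{n-1}}{\tilde e_n}.
$$

The shell contains the non-exceptional point $A=z^n-1$, $B=z^n-2$.

For $n=2$, on the hyperplane $p_1=0$ we have $p_{-1}=e_1(\tilde e_2-e_2)/(e_2\tilde e_2)$. There $J_2$ vanishes at $e_2=\tilde e_2$ by (ii), and at $e_1=0$ by (i). Hence $J_2=p_1C+p_{-1}C'$.

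For $n\ge3$, the functions $p_1,p_{-1}$ can replace $e_1,e_{n-1}$ as global coordinates. The shell is then a connected coordinate submanifold. By (i), $J_n$ vanishes on all of it, so again $J_n=p_1C+p_{-1}C'$. This completes the proof.

Now let an operator have properties (P1) and (P2). By (4.6) and (4.8), (P2) fixes its connected form factors for $n\le2$ to be those of $\mathcal X_{kl}$. The difference of the two operators satisfies (i) and (ii), which proves the first part of D.

No growth condition in $n$ is imposed on $\mathcal U,\mathcal V$. At $\lambda=0$ every step can be carried out with Laurent polynomials.

### 5.3. The free field conjecture

Let $\lambda=0$ and $k,l\ge2$. The conjecture of [1], Sect. 5.1, assigns to $T_kT_{-l}$, up to normalization, the solution

$$
{}_{11}\langle\mathfrak T^+_{-k}|\,t(X)\,t^\dagger(-Y)\,|B_1b_{-1}\mathfrak T^+_{1-l}-\mathfrak T^+_{-l}\rangle_{11}. \tag{5.2}
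$$

We show that it satisfies (i) for all $n$.

**Explicit form.** The rules of [1], Sects. 2.3, 2.4 and 3.3, give (5.2) the following meaning. List $X\cup Y$ as $z_1,\dots,z_{2n}$, attach signs $\varepsilon_a=\pm1$, and put $\xi_a=q^{\varepsilon_a}z_a$. The matrix element is a sum over the signs with the weight

$$
\prod_a(\mathrm iq^{1/2})^{\varepsilon_a}\prod_{a<b,\ \varepsilon_a\ne\varepsilon_b}\frac{c_{ab}}{z_b-z_a}. \tag{5.3}
$$

Here $c_{ab}=q^{\varepsilon_a}z_b-q^{\varepsilon_b}z_a$ if $z_a,z_b$ belong to the same set, and $c_{ab}=\xi_b-\xi_a$ otherwise.

The series $\sum_k\mathfrak T^+_{-k}s^k$ equals $\exp\sum_mB_md_ms^m$ times a series in the integrals of motion. The coefficients are $B_m=(q^m-q^{-m})/(2m\,\mathrm i^m)$, and $d_m$ stands for $b_{-m}$ if $m$ is odd and for $a_{-m}$ if $m$ is even. The element $d_m$ inserts $-\sum\varepsilon_az_a^m$ when it is in the bra, and $\sum\varepsilon_az_a^{-m}$ when it is in the ket. Its bra–ket contraction is $-4m/(q^m-q^{-m})^2$.

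Summing the exponents, we find that (5.2) is the coefficient of $s^kv^lv'$ in the sum over signs with the insertion

$$
(v-v')(1+sv)(1+sv')(1-\mathrm icv')\prod_a(1+\mathrm is\xi_a)\Big(1+\frac{\mathrm iv}{\xi_a}\Big)\Big(1+\frac{\mathrm iv'}{\xi_a}\Big), \tag{5.4}
$$

multiplied by a series in $s$ and $v$ that does not depend on the signs. The constant is $c=\frac12(q+q^{-1})\sum_az_a^{-1}$.

**Reduction to a determinant.** Up to a factor independent of the signs, each pair $a<b$ contributes $q^{-(\varepsilon_a+\varepsilon_b)/2}(\xi_b-\xi_a)$ to (5.3). If the two variables belong to the same set, this is further divided by

$$
(q^{\varepsilon_a}z_a-q^{-\varepsilon_a}z_b)(q^{\varepsilon_b}z_b-q^{-\varepsilon_b}z_a).
$$

Collect the powers of $q$ and use $\mathrm i^\varepsilon(\omega^\varepsilon-1)=\mathrm i(q-q^{-1})q^\varepsilon$. The weight becomes a sign-independent multiple of

$$
\prod_{a<b}(\xi_b-\xi_a)\prod_a\frac{\xi_a}{A_a(\omega^{\varepsilon_a}z_a)}, \tag{5.5}
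$$

where $A_a=A$ for $z_a\in X$ and $A_a=B$ for $z_a\in Y$.

The product of (5.4) and (5.5) contains the Vandermonde determinant of the $2n+3$ points $\xi_a$, $\mathrm i/s$, $-\mathrm iv$, $-\mathrm iv'$, in the basis $\zeta^{-1},\dots,\zeta^{2n+1}$. The sum over each sign acts on one row. Hence, after the coefficient of $v'$ is taken, the sum is proportional to the determinant of $2n+3$ linear functionals on the Laurent polynomials $f=\sum_{m=-1}^{2n+1}f_m\zeta^m$. They are

$$
\mathcal L_a(f)=\sum_{\varepsilon=\pm1}\frac{f(q^\varepsilon z_a)}{A_a(\omega^\varepsilon z_a)},\qquad f(\mathrm i/s),\qquad f(-\mathrm iv),\qquad f_0+cf_{-1}. \tag{5.6}
$$

**Vanishing on the shell.** The residue theorem for $f(\zeta)\,d\zeta/\big(\zeta A(q\zeta)A(\zeta/q)\big)$ gives

$$
\sum_{z_a\in X}\frac{\mathcal L_a(f)}{z_aA'(z_a)}=f_{2n}+(q+q^{-1})f_{2n+1}\sum_ix_i-\frac{f_0+(q+q^{-1})f_{-1}\sum_ix_i^{-1}}{A(0)^2}.
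$$

The same identity holds for $Y$ and $B$. On the shell, the difference of the two right-hand sides is

$$
\big(B(0)^{-2}-A(0)^{-2}\big)(f_0+cf_{-1}).
$$

The functionals (5.6) are therefore linearly dependent at generic non-exceptional points of the shell. By continuity, (5.2) satisfies (i).

For $k=2$ or $l=2$, the operator $[T_kT_{-l}]$ of [1] differs from (5.2) by a constant and by current components $\Theta$. By the continuity equations, the form factors of the latter are divisible by $p_1$ or $p_{-1}$ for $n\ge2$. So they satisfy (i) as well.

**Conclusion of the proof.** The connected form factors of $[T_kT_{-l}]$ with $n\le2$ were computed in [1], Sect. 5. They vanish for $n=0,1$. For two particles of type $+$ the value is

$$
2Z_kZ_l\sinh(\theta_1-\theta_2)\big(e^{(k-1)\theta_1-(l-1)\theta_2}-e^{(k-1)\theta_2-(l-1)\theta_1}\big),
$$

where $Z_k$ normalizes the current $T_k$. Comparing with (4.5) and applying Sect. 5.2, we obtain

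$$
[T_kT_{-l}]=-\frac{2Z_kZ_l}{M^2}\,\mathcal X_{k-1,1-l}+\text{total derivative}. \tag{5.7}
$$

The expression conjectured in [1] thus has properties (P1) and (P2) for all particle numbers. This completes the proof of D.

## 6. The flow at finite coupling

Fix real $\lambda$ and perturb the Hamiltonian by $\delta\lambda_{kl}\int dx\,\mathcal X_{kl}$.

**Masses.** The determinant (1.4) vanishes for $n<r$. For $\mathcal X_{kl}$ we have $r=2$, so the vacuum energy and the one-particle energies do not change.

**Inelastic processes.** The first-order change of an amplitude is proportional to a form factor on the shell. By (3.3) it vanishes at non-exceptional momenta for every number of particles. This excludes particle production and reflection.

**Elastic scattering.** For $n=2$ the matrix $\mathsf M$ drops out of (1.4), and

$$
J_{\mathcal X_{kl}}=-\frac{M^2}2\,\frac{(x_1+x_2)(\omega y_1-y_2)(y_1/\omega-y_2)(y_1^ky_2^l-y_1^ly_2^k)}{y_1y_2(y_1-y_2)}.
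$$

For any types of the two particles, the diagonal value is

$$
F^c=-M^2\sinh(\theta_1-\theta_2)\big(h_k(\theta_1)h_l(\theta_2)-h_l(\theta_1)h_k(\theta_2)\big). \tag{6.1}
$$

Normalize the states by $\langle\theta'|\theta\rangle=2\pi\delta(\theta'-\theta)$ and take $\theta_1>\theta_2$. The energy–momentum delta function contributes the Jacobian $1/(M^2\sinh(\theta_1-\theta_2))$. The Born formula then gives

$$
\delta\log S=-\frac{\mathrm i\,\delta\lambda_{kl}\,F^c}{M^2\sinh(\theta_1-\theta_2)}=\mathrm i\,\delta\lambda_{kl}\big(h_k(\theta_1)h_l(\theta_2)-h_l(\theta_1)h_k(\theta_2)\big). \tag{6.2}
$$

The right-hand side does not depend on $\lambda$, and it equals the variation of the logarithm of (1.1).

**Multiparticle levels.** Differentiating the Bethe–Yang equations gives

$$
\sum_i\frac{\partial\theta_i}{\partial\lambda_{kl}}G_{ij}=I_kh_l(\theta_j)-I_lh_k(\theta_j).
$$

For the energy $E=M\sum_i\cosh\theta_i$, equations (4.8) and (1.6) now yield

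$$
\frac{\partial E}{\partial\lambda_{kl}}=I_k\langle j_l^1\rangle-I_l\langle j^1_k\rangle=L\,\langle\mathcal X_{kl}\rangle. \tag{6.3}
$$

This is the Hellmann–Feynman form of (1.2), for any number of particles and antiparticles. Statement E is proved.

## 7. Conclusion

The determinant (1.4) gives all form factors of the currents and of their antisymmetric products along the whole current–current flow of the complex sinh-Gordon model. The conservation laws follow from one null vector. Factorization follows because the matrix (1.3) has the same off-diagonal entries as the deformed Gaudin matrix in the diagonal limit.

Compared with [1], the operators are identified rather than conjectured, the particle number and the pair of currents are arbitrary, and the CDD factor is obtained at every coupling rather than at first order. In this model the standard residue equation has meromorphic solutions at finite deformation, which lie outside the factorized ansatz of [10].

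Two questions are left open. We have not studied the large-rapidity behaviour of the form factors, which was a main concern of [11]. Also, for $g=-1/N$ with $N\ge3$ the determinants still solve (2.3), but we have not checked the bound state equations needed for the $\mathbb Z_N$ Ising models.
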